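# Noise-induced chaos in long periodic windows: a regenerative random dynamics perspective

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the logistic map with uniform bounded additive noise in windows of large period $p$ near $a=4$. We prove that the Lyapunov exponent changes sign exactly once, and transversally, over the whole range of noise amplitudes that keep the dynamics bounded. The onset of chaos $\varepsilon_L$ and the topological bifurcation $\varepsilon_D$ satisfy $\varepsilon_L/\varepsilon_D-1\sim\pi^2(\log_2p)^4/((1-m)^2p^2)$, where $m$ is the multiplier of the attracting cycle. The proof rests on an exact two-compartment formula for the exponent. For these windows it establishes the mechanism conjectured by Bassols-Cornudella and Lamb: the escape time from the contracting compartment collapses, while the other order parameters are asymptotically constant.

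> Noise can turn a stable cycle into a chaotic attractor. Simulations suggest that this happens at one well-defined noise level, some distance beyond the level at which orbits first escape from the cycle. We prove this for infinitely many periodic windows of the logistic map and compute that distance. The idea is to cut a noisy orbit into independent pieces, so that the competition between contraction and expansion becomes an identity whose terms can be estimated separately.

## I. Introduction

Noise-induced chaos in the logistic map has been observed since the early 1980s [1,2]. For bounded noise, Sato *et al.* [3] identified three phases numerically. A random periodic attractor (phase I) explodes at an amplitude $\varepsilon_D$. The Lyapunov exponent then stays negative (phase II) until it becomes positive at an amplitude $\varepsilon_L$ (phase III).

Bassols-Cornudella and Lamb [4], building on Ref. [5], approximated the exponent by a weighted average over a contracting and an expanding compartment. In the period-three window they found numerically that only one of the four ingredients varies appreciably, namely the escape time from the contracting compartment. They conjectured that this feature is universal.

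Rigorous work has concentrated on sufficient conditions for chaos. Lian and Stenlund [6] and Blumenthal and Yang [7] treat strongly expanding multimodal circle maps. Ref. [7] finds the noise level that destroys a sink of high period, up to a small loss in the exponent. Tenaglia [8] obtains sufficient noise levels for expanding maps modified to contain a sink, as a toy model for Ref. [4]. Computer-assisted proofs certify sign changes for particular families [9,10]. They show that several transitions can occur, and Ref. [10] explicitly leaves the uniqueness of its crossings open. Escape times near topological bifurcations of random diffeomorphisms are studied in Refs. [11,12].

In this paper we determine the sign of the exponent at every admissible noise amplitude, for infinitely many windows of the logistic map itself. To our knowledge, this is the first proof that a noise-induced transition to chaos is unique for a smooth unimodal map, and the first asymptotic formula for the width of phase II. The results require a large period, so they do not cover the value $a=3.83$ of Ref. [4].

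We use several classical ideas: the rescaling of a window to a quadratic map [13], the conjugacy of $2-z^2$ with the tent map, regeneration and splitting of Markov chains [14], and the counting of pivotal variables as in Russo's formula [15].

## II. Random logistic map

We consider
$$x_{n+1}=ax_n(1-x_n)+\omega_n,\qquad \omega_n\sim\mathrm{Unif}(-\varepsilon,\varepsilon)\ \text{i.i.d.}$$
In the coordinate $z=a(x-\frac12)$ this reads
$$z_{n+1}=g(z_n)+\xi_n,\qquad g(z)=c-z^2,\qquad c=a(a-2)/4,$$
with $\xi_n$ uniform on $[-\sigma,\sigma]$ and $\sigma=a\varepsilon$. The critical orbit stays bounded for all noise realizations precisely when $\sigma\le\sigma_{\max}=\sqrt{2c}-c$. The interval $[-c-\sigma,c+\sigma]$ is then invariant. We put $\varepsilon_{\max}=\sigma_{\max}/a$ and
$$S_n=\sum_{j<n}\ln|2z_j|,\qquad \Lambda=\lim_{n\to\infty}S_n/n .$$

Write $c_j=g^j(0)$, $D_j=(g^j)'(c)$ and $D=|D_{p-1}|$. Fix an odd integer $q\ge1$ and a number $b\in(-\frac18,\frac14)$. We study parameters $a=a_p$ such that
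$$4^p(4-a_p)\to q^2\pi^2,\qquad -D_{p-1}c_p=b. \tag{1}$$
The case $q=1$ is the last window of each period. This sequence of windows begins with the period-three window.

Throughout, $p$ is large and limits refer to $p\to\infty$. The constants $C$, and those implied by $\lesssim,\gtrsim,\asymp$ and $O(\cdot)$, are independent of $p$ and $\varepsilon$.

**Lemma 1.** *Parameters satisfying (1) exist for all large $p$. For them, $|c_j|\gtrsim1$ for $1\le j<p$, and $|D_j|\asymp4^j$ for $0\le j<p$. Moreover $D\sim4^p/(2\pi q)$ and $\sum_{j<p}|D_j|^{-1}\to\frac43$.*

*Proof.* Put $\beta=a/2$, so that $\beta-c=a(4-a)/4$. In the coordinate $z=-\beta\cos\theta$, the slope of $g$ has modulus $2|z|(\beta-c+z^2)^{-1/2}$. The first condition in (1) gives $c=\beta\cos\alpha$ with $\alpha\sim q\pi2^{-p}$.

For $j\ge2$, the angle of $c_j$ is therefore $2^{j-1}\alpha(1+O(p4^{-p}))$ as long as it stays below $\pi/3$. Only boundedly many steps remain up to time $p$, and for these we compare with $2-z^2$. Hence
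$$c_j=-2\cos(2^{j-1}\alpha)+o(1)\quad(2\le j\le p),\qquad |D_j|\sim2^j|\sin(2^j\alpha)|/\alpha\quad(j<p).$$
Since $q$ is odd, the estimates follow. As $2^p\alpha$ crosses a small neighborhood of $q\pi$, the value $c_p$ changes sign while $D$ is large. The intermediate value theorem gives the second condition in (1). ∎

We call $p$ consecutive steps starting near $z=0$ a *pass*, and rescale by
$$y=-D_{p-1}z,\qquad \eta=\sigma D^2\sum_{j<p}|D_j|^{-1}.$$

**Lemma 2.** *For bounded $y$ and $\eta$, a pass takes $y$ to*
$$y'=y^2+b+\eta W+O(1/D),\qquad W=\sum_{j<p}w_ju_j. \tag{2}$$
*Here $u_j=-\operatorname{sgn}(D_j)\xi_j/\sigma$, and the weights $w_j\propto|D_j|^{-1}$ sum to one. Also $z_j=c_j+O(1/D)$ for $1\le j<p$, and $\prod_{j=1}^{p-1}(-2z_j)=D_{p-1}(1+O(1/D))$. In particular,*
$$\partial y'/\partial y=2y\,(1+O(1/D)),\qquad \partial y'/\partial\xi_0=-D^2(1+O(1/D)). \tag{3}$$

*Proof.* The deviations $d_j=z_j-c_j$ satisfy $d_1=\xi_0-z_0^2$ and
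$$d_{j+1}/D_j=d_j/D_{j-1}+(\xi_j-d_j^2)/D_j.$$
By induction $|d_j|\lesssim4^jD^{-2}$, and the quadratic terms contribute $O(D^{-3})$ in total. Summing the recursion gives (2). The product estimate follows from $\sum_{j<p}|d_j/c_j|\lesssim1/D$. ∎

Thus $g$ has an attracting $p$-cycle through a point near $y_*=m/2$. Its multiplier tends to
$$m=1-\sqrt{1-4b}.$$

The basin of an attracting cycle of a quadratic map is open and dense in its invariant interval [16]. By compactness, every noisy orbit therefore comes close to the cycle within a bounded time, with probability bounded below. There the transition densities have a common minorant. So for $0<\varepsilon<\varepsilon_{\max}$ there is a unique stationary measure $\mu$. Its density is at most $1/(2\sigma)$, and $\Lambda=\int\ln|2z|\,d\mu$ almost surely [14].

Let $\varepsilon_D$ be the supremum of the amplitudes for which some subinterval of $\{|y|\le1\}$ is mapped into itself by every pass. Put
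$$\eta_0=\tfrac14-b=\tfrac14(1-m)^2,\qquad \Delta=\eta-\eta_0 .$$
If $\Delta<-C/D$, then $[-\frac12,\frac12]$ is invariant, because $b>-\frac18$. If $\Delta>C/D$, the pass with $W=1$ moves every such point upward. Hence
$$\Delta=\eta_0(\varepsilon/\varepsilon_D-1)+O(1/D)\ \text{ for bounded }\eta,\qquad \varepsilon_D\sim\tfrac3{16}\pi^2q^2(1-m)^2\,16^{-p}. \tag{4}$$

**Theorem 1.** *For all large $p$ there is $\varepsilon_L\in(\varepsilon_D,\varepsilon_{\max})$ such that*
$$\Lambda<0\ \text{ on }(0,\varepsilon_L),\qquad\Lambda(\varepsilon_L)=0,\qquad\Lambda>0\ \text{ on }(\varepsilon_L,\varepsilon_{\max}).$$
*The crossing is transversal: $|\Lambda|\gtrsim p^2(\ln p)^{-6}|\varepsilon/\varepsilon_L-1|$ near $\varepsilon_L$. Its location is*
$$\boxed{\ \frac{\varepsilon_L}{\varepsilon_D}-1\sim\frac{\pi^2(\log_2p)^4}{(1-m)^2\,p^2}\ }$$

This law does not depend on $q$.

## III. A regenerative random dynamics perspective

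### A. An exact compartmental formula

Let $K\ge4$ be a large constant, to be fixed in Lemma 5. Other constants may depend on $K$ unless we say otherwise. We call $\eta_0/2\le\eta\le K^2/4$ the *window regime*, and denote its extreme amplitudes by $\sigma_0$ and $\sigma_1$. Both are of order $16^{-p}$. Put
$$J_0=\{|y|\le K\},\qquad E=\{K<|y|\le2K^2\}.$$
The contracting compartment $M_{\rm cont}$ is the union of $J_0$ and its images under $1,\dots,p-1$ steps with noise bounded by $\sigma_1$. Let $\zeta$ be the exit time from $M_{\rm cont}$. By Lemma 2, an exit occurs at the end of a pass and lands in $E$.

For a small constant $\rho>0$, put
$$B_0=\{|y-y_*|\le\rho\}\subset\{|y|<\tfrac12\},\qquad B_1=\{|z-c+y_*^2/D^2|\le\rho/D^2\}.$$
In the window regime, every point of $B_1$ is reached from every point of $B_0$ in one step with $|\xi|\le\sigma/2$. The step from $B_0$ to $B_1$ has probability $\gtrsim1$, and its endpoint has the uniform law $\nu$ on $B_1$, independently of the past. Thus
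$$R=\min\{n\ge1:z_{n-1}\in B_0,\ z_n\in B_1\}$$
is a regeneration time. None of these sets depends on $\sigma$.

Start the chain from $\nu$, and put $\kappa=\mathbb P(\zeta<R)$ and $F=\mathbb E S_{R\wedge\zeta}$. When $\kappa>0$, define
$$\tau_{\rm cont}=\frac{\mathbb E[R\wedge\zeta]}{\kappa},\qquad\Lambda_{\rm cont}=\frac{F}{\mathbb E[R\wedge\zeta]},$$
$$\tau_{\rm exp}=\mathbb E[R-\zeta\mid\zeta<R],\qquad\Lambda_{\rm exp}=\frac{\mathbb E[S_R-S_\zeta\mid\zeta<R]}{\tau_{\rm exp}}.$$
So $\tau_{\rm cont}$ is the mean escape time from $M_{\rm cont}$, and $\tau_{\rm exp}$ is the mean time from escape to recapture. We show in Lemma 7 that $\mathbb ER<\infty$. The renewal-reward theorem then gives $\Lambda=\Phi/\mathbb ER$ with $\Phi=\mathbb ES_R$, that is,
$$\Lambda=\frac{\tau_{\rm exp}\Lambda_{\rm exp}+\tau_{\rm cont}\Lambda_{\rm cont}}{\tau_{\rm exp}+\tau_{\rm cont}}. \tag{5}$$
In Ref. [4] the corresponding formula uses quasi-stationary quantities and is an approximation. With the present definitions it is an identity.

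**Theorem 2.** *Uniformly for $d=\varepsilon/\varepsilon_D-1\in[p^{-3},p^{-1}]$,*
$$\tau_{\rm exp}\asymp4^p,\qquad\Lambda_{\rm exp}=\ln2+O(p2^{-p/2}),\qquad-\Lambda_{\rm cont}\asymp\frac1p,\qquad\ln\tau_{\rm cont}\sim\frac{\pi\ln^2(1/d)}{(1-m)\sqrt d\,\ln4}.$$
*On the interval $|\varepsilon/\varepsilon_L-1|\le p^{-5/2}$, each of $\tau_{\rm exp}$, $\Lambda_{\rm exp}$ and $\Lambda_{\rm cont}$ equals $1+o(1)$ times its value at $\varepsilon_L$. On the same interval, $\ln\tau_{\rm cont}$ decreases in $\ln\varepsilon$ at a rate $\gtrsim p^3(\ln p)^{-6}$.*

Across this interval, $\tau_{\rm cont}$ thus falls by a factor tending to infinity.

For the proofs, put
$$G(z)=\mathbb E_zR,\qquad H(z)=\mathbb E_zS_R,\qquad\lambda(\cdot)=\mathbb P(\zeta<R,\ z_\zeta\in\cdot).$$
The measure $\lambda$ is supported in $E$ and has mass $\kappa$. By the strong Markov property,
$$\Phi=F+\int H\,d\lambda. \tag{6}$$

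### B. The contracting compartment

We regard a point of $B_1$ as the first step of a pass from $y_*$. Let $y_k$ be the endpoint of the $k$th pass, and let $N$ be the number of passes completed at time $R\wedge\zeta$.

Fix $\bar y<\frac12$ so close to $\frac12$ that $B_0\subset\{|y|<\bar y\}$ and
$$\max\{y_*^2+\tfrac14,\ \tfrac14-2b,\ \bar y^2+b+\eta_0/2\}<\bar y .$$
By (2), there are constants $\Delta_0,\rho_1>0$ such that, for $\Delta\le\Delta_0$,
$$y_k>-\bar y\ \ (k\le N),\qquad y_1\le\bar y,\qquad y_k\le\bar y\ \Rightarrow\ y_{k+1}\le\tfrac12-\rho_1. \tag{7}$$
With $v=y-\frac12$ and $t=\eta(1-W)\ge0$, Eq. (2) becomes
$$v'=v+v^2+\Delta-t+O(1/D). \tag{8}$$
Finally, put
$$\mathcal A(\Delta)=\frac{\pi\ln^2(1/\Delta)}{2\sqrt\Delta\,\ln4}.$$

**Lemma 3.** *In the window regime, after decreasing $\Delta_0$ if necessary, the following hold.*

*(a) From any point of $M_{\rm cont}$, the number of passes up to time $R\wedge\zeta$ has a uniformly exponential tail.*

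*(b) $F=-\gamma+O(p\kappa+1/D)$, where $|\gamma|\lesssim1$. If $\Delta\le\Delta_0$, then $\gamma\gtrsim1$.*

*(c) For each $\vartheta>0$ there is $\Delta_\vartheta>0$ such that $|\ln(1/\kappa)/\mathcal A(\Delta)-1|\le\vartheta$ for $p^{-4}\le\Delta\le\Delta_\vartheta$. If $\Delta\le p^{-4}$, then $\kappa\le e^{-p^2/C}$. If $\Delta$ exceeds a fixed positive constant, then $\kappa\gtrsim1$.*

*Proof.* (a) Let $y^*=1-y_*$ be the repelling fixed point of $y^2+b$, and let $\rho_2>0$ be small. If $|y|\le y^*-\rho_2$, boundedly many passes with $W$ near zero lead into $B_0$. There, regeneration has probability $\gtrsim1$. If $|y|>y^*-\rho_2$, each pass with $W\ge\frac12$ increases $|y|$ by at least $\eta_0/8$, which forces an exit after boundedly many passes. Both scenarios have probability $\gtrsim1$, because $w_j\asymp4^{-j}$. The Markov property gives (a).

For (b) and (c) we need a count of passes. Let $\Delta\ge p^{-4}$ be small, and let the orbit stay above $-\bar y$. We claim:

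$(*)$ *To go from $y\le\frac12-\rho_1$ to $y>K$ takes at least $(\pi-\vartheta)\Delta^{-1/2}$ passes with $t\le C_\vartheta\Delta$.*

To see this, let $\Gamma(v)=\Delta^{-1/2}\arctan(v/\sqrt\Delta)$ for $|v|\le A\sqrt\Delta$, extended by constants. By (8), only a pass starting in $[-2A\sqrt\Delta,A\sqrt\Delta]$ can increase $\Gamma$. It does so only if $t\le C_A\Delta$, and then by at most $1+o(1)$, as $\Delta\to0$ and $p\to\infty$. The required total increase is $2\Delta^{-1/2}\arctan A$. Taking $A$ large proves $(*)$.

The same argument shows, for all $\Delta\le\Delta_0$, that reaching $y>\frac12$ takes $\gtrsim\max(\Delta,p^{-4})^{-1/2}$ passes.

(b) Lemma 2 gives the formula with $\gamma=-\mathbb E\sum_{k\le N}\ln|2y_k|$. The term $O(p\kappa)$ accounts for the exit point, which $S_\zeta$ omits. By (3), $y_k$ has a bounded density given the orbit up to $y_{k-1}$. Together with (a), this yields $|\gamma|\lesssim1$.

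Now let $\Delta\le\Delta_0$. If all $y_k\le\frac12$, every term of the sum is nonpositive, and the last is at most $\ln(2\bar y)<0$. Otherwise $N\gtrsim\max(\Delta,p^{-4})^{-1/2}$, and the sum is at most $CN$. By (a), this second case contributes arbitrarily little when $\Delta_0$ is small. Hence $\gamma\gtrsim1$.

(c) We first show that, as $r\to0$ with $r\ge p^{-5}$,
$$-\ln\mathbb P(t\le r)\sim\frac{\ln^2(1/r)}{2\ln4}. \tag{9}$$
Recall that $t=\eta\sum_jw_j(1-u_j)$. Take $\ell=\log_4(1/r)+O(1)$ such that the terms with $j\ge\ell$ sum to at most $r/2$. For $t\le r$ it is necessary that each term with $j<\ell$ is at most $r$. It is sufficient that each is at most $r/(2\ell)$. Both events have probability $4^{-\ell^2/2}e^{O(\ell\ln\ell)}$, which proves (9).

With $n=\lceil(\pi-\vartheta)\Delta^{-1/2}\rceil$, the count $(*)$ gives
$$\kappa\le\mathbb P(N>1/\Delta)+\Delta^{-n}\,\mathbb P(t\le C_\vartheta\Delta)^{n}.$$
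By (a) and (9), this is the required upper bound.

For the lower bound, require $t\le\vartheta\Delta$ in every pass after the first. Each such pass starts with $\xi_0<-\sigma/2$, so there is no regeneration. By (8), $v'\ge v+v^2+\hat\Delta$ with $\hat\Delta=(1-2\vartheta)\Delta$. While $|v|\le\vartheta$, each pass increases $\hat\Delta^{-1/2}\arctan(v/\hat\Delta^{1/2})$ by at least $1-O(\vartheta)$. Only $O(\vartheta^{-2})$ passes start outside this interval. So the exit takes at most $(\pi+O(\vartheta))\Delta^{-1/2}+O(\vartheta^{-2})$ passes, and (9) applies.

When $\Delta\gtrsim1$, the same construction with a small constant bound on $t$ gives $\kappa\gtrsim1$. When $\Delta\le p^{-4}$, an exit requires $N\gtrsim p^2$, and (a) applies. ∎

### C. The expanding compartment

Fix a noise sequence bounded by some $\bar\sigma<\sigma_{\max}$, and work on $[-c-\bar\sigma,c+\bar\sigma]$. We take $\bar\sigma=\sigma_1$ in the window regime and $\bar\sigma=\sigma$ above it.

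The backward recursion $\beta_n=(c+\xi_n+\beta_{n+1})^{1/2}$ is a contraction. It has a solution with $c+\bar\sigma<\inf\beta_n$ and $\beta_n\le2$, in which $\beta_n$ depends only on $\xi_n,\xi_{n+1},\dots$. Put
$$s=2^{-p},\qquad s_n^2=\beta_{n+1}-c-\xi_n\in(0,Cs^2].$$
Since $\beta_{n+1}+z_{n+1}=\beta_n^2-z_n^2$ and $\beta_{n+1}-z_{n+1}=s_n^2+z_n^2$, we have
$$\beta_{n+1}^2-z_{n+1}^2=(\beta_n^2-z_n^2)(s_n^2+z_n^2). \tag{10}$$
In the coordinates $z_n=-\beta_n\cos\theta_n$, the dynamics is given by unimodal maps $T_n$ of $[0,\pi]$ with
$$T_n(0)=T_n(\pi)=0,\qquad|T_n'|=2(1+s_n^2/z^2)^{-1/2}\le2.$$
These maps are within $O(s)$ of the tent map. Equation (10) also gives
$$S_n=n\ln2-\frac12\sum_{j<n}\ln\Big(1+\frac{s_j^2}{z_j^2}\Big)+\frac12\ln\frac{\beta_n^2-z_n^2}{\beta_0^2-z_0^2}. \tag{11}$$
The last term is bounded in $n$. In the window regime it is $O(p)$, because $\beta_n-|z_n|\gtrsim s^2$.

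Put
$$\delta=2^{-p/2},\quad J=[-\delta,\delta],\quad k_0=5p,\quad L=30p^2,\quad\psi(z)=\ln^+(2^{-10p}/|z|).$$
The summand in (11) is $O(s)$ off $J$ and $O(p+\psi)$ on $J$. After a visit to $J$, the angle is within $O(\delta)$ of $\pi$, and its distance to $\{0,\pi\}$ at most doubles at each step. So visits to $J$ are at least $p/3$ steps apart.

**Lemma 4.** *For $k\le6p$, a composition $T^k$ of $k$ consecutive maps has $\lesssim1+2^k|I|$ monotone branches on any interval $I$. Lebesgue measure on $I$, restricted to orbits avoiding $J$ at times $0,\dots,k-1$, is pushed forward to a density $\lesssim2^{-k}+|I|$.*

*Proof.* By subdivision we may assume $2^k|I|\le\pi/4$. All images of $I$ then have length at most $\pi/4$. If $T^jI$ contains $\pi/2$, then $T^{j+i}I$ contains a point within $C2^is$ of $\{0,\pi\}$. It therefore cannot contain $\pi/2$ for $1\le i<p-C$. So the number of branches doubles at most eight times. Along orbits avoiding $J$, the slope of $T^k$ is at least $2^k(1+Cs)^{-k/2}\ge2^{k-1}$. ∎

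On $\{|z|\le1\}$, densities in $z$ and in $\theta$ are comparable. We draw two consequences of Lemma 4, with constants independent of $K$.

*Smoothing.* Fix $z_0$, let $\xi_0$ be uniform on $[-\sigma,\sigma]$ with $\sigma\ge\sigma_0$, and condition on the later noise. Then $\theta_1$ ranges over an interval $I$ with $|I|\ge\sigma$. Its density is proportional to the concave function $\sin\theta$, and hence is at most $2/|I|$. On the event $z_1,\dots,z_k\notin J$, the density of $z_{k+1}$ on $J$ is therefore
$$\lesssim1+2^{-k}/|I|. \tag{12}$$
For $k\in\{k_0-1,k_0\}$ this is $\lesssim1$.

*Short returns.* Let $z_0$ be independent of the noise, with density at most one on $\{u\le|z|\le\delta\}$ and zero elsewhere. Consider the event that the first return to $J$ occurs at time $k\le k_0$. On this event $z_k$ has density at most some $e_k(u)$, independent of the noise, with
$$\sum_{k\le k_0}e_k(u)\le C(p\delta+s^2/u). \tag{13}$$
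To prove this, split into dyadic shells $r\le|z|\le2r$ and put $\hat s=(s_0^2+r^2)^{1/2}\lesssim s+r$. Each half of a shell is mapped to an angle interval of length $\lesssim r^2/\hat s$, with density $\lesssim\hat s/r$. By Lemma 4 it contributes $\lesssim r+2^{-k}(s+r)/r$ at time $k$. It contributes nothing unless $2^k(s+r)\gtrsim1$. Summing over $k$ gives $\lesssim pr+(s+r)^2/r$, and summing over the shells gives (13).

We call a noise law *admissible* if its variables are independent and bounded by $\bar\sigma$, and all but at most one are uniform on symmetric intervals containing $[-\sigma_0,\sigma_0]$. Let $\tau_0=\min\{n\ge1:z_n\in J_0\}$. Let $M_n$ be the essential supremum over $J$ of the density of $z_n$ on the event $\{\tau_0\ge n\}$.

**Lemma 5.** *If $K$ is large enough, then:*

*(a) for admissible noise and any $z_0$, we have $M_n\lesssim1$ for $n\ge L$;*

*(b) in the window regime, $\mathbb P_z(\tau_0\le n)\lesssim n/D+o(1)$, uniformly in $z\in E$ and $n$;*

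*(c) if $\eta\ge K^2/4$, then $\mathbb E_z\tau_0\gtrsim D$ for $z\in J_0$.*

*Proof.* Since $s^2D\asymp1$, we may take $K$ so large that $e_k=e_k(K/D)$ satisfies $\sum_ke_k\le\frac12$.

(a) Decompose according to the last visit to $J$ before time $n\ge k_0+2$. If there is none in the preceding $k_0$ steps, apply (12) with whichever of $\xi_{n-k_0-1}$ and $\xi_{n-k_0}$ is uniform. Otherwise apply (13). This gives
$$M_n\le C+\sum_{k\le k_0}e_kM_{n-k}. \tag{14}$$
Also $M_n\lesssim1/\sigma_0$ for $n\ge2$. Indeed, one of the last two noise variables is uniform, and $|g'|\ge1$ at points that can be mapped into $J$. Induction gives $M_n\lesssim1+2^{-\lfloor(n-2)/k_0\rfloor}16^p$, which proves (a).

(b) For $|y|\ge K$, Eq. (2) gives $y'\ge y^2/2$. Fix $\ell\ge1$. During the first $\ell$ passes the orbit avoids $J_0$. At time $\ell p$ it lies in $J$ and satisfies $y\ge K_\ell$, where $K_\ell\to\infty$ as $\ell\to\infty$. By (3), $z_{\ell p}$ has density $\lesssim D$.

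Now sum the decomposition behind (14) over the later times. Treat returns from time $\ell p$ by (13) with $u=K_\ell/D$, and absorb the other returns using $\sum e_k\le\frac12$. This yields
$$\sum_{\ell p<j\le n}M_j\lesssim n+D(p\delta+1/K_\ell).$$
Multiply by $|J_0|=2K/D$. Since $\ell$ is arbitrary, (b) follows.

(c) For $z_0\in J_0$, Eq. (10) shows that $\sin\theta_1\lesssim s$. Hence $|I|\gtrsim\sigma/s$ in (12), and a return at time $k+1$ requires $2^ks\gtrsim1$. The densities of first returns at times up to $k_0$ therefore sum to $\lesssim p+s^2/\sigma\lesssim p+D/\eta$. Summing as in (b) gives, for $n\ge p$,
$$\mathbb P_z(\tau_0\le n)\le CK(n/D+1/\eta),$$
with $C$ independent of $K$. For large $K$ and $n=\lfloor D/(4CK)\rfloor$, this is at most $\frac12$. ∎

Call $z$ *good* if $z\notin J$ and $\mathbb P_z(z_1,\dots,z_{k_0}\notin J)\ge\frac12$. Otherwise call it *bad*. Put $U=[-\frac12,\frac12]$ in the $z$ coordinate.

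**Lemma 6.** *In the window regime there is $k_1=k_0+O(1)$ with the following property. From a good point, on the event $z_1,\dots,z_{k_1-1}\notin J$, the density of $z_{k_1}$ is $\gtrsim1$ on $U$.*

*Proof.* Condition on $\xi_1,\xi_2,\dots$, and let $I$ be as in (12). Since $\beta_1-|z_1|\gtrsim s^2\gg\sigma$, the density of $\theta_1$ is $\asymp1/|I|$ on $I$.

With probability at least $\frac13$, the conditional probability of avoiding $J$ for $k_0$ steps is at least $\frac14$. The surviving points then have measure at least $|I|/8$. They form one interval per branch of $T^{k_0}$, so there are $\lesssim2^{k_0}|I|$ such intervals. Their images have total length at least $2^{k_0}|I|/16$, and each has length at most $\pi$. Hence $\gtrsim2^{k_0}|I|$ of the images have length $\gtrsim1$.

For a suitable constant $i_0$, each of these images contains a full branch of the $i_0$th iterate of the tent map. In that branch, the preimage of $[\pi/4,3\pi/4]$ stays at distance at least $2^{-i_0}\pi/4$ from $\pi/2$ until its last step. Because the $T_n$ are close to the tent map, this preimage also avoids $J$ under the $T_n$, and then covers $U$. All slopes are at most 2. Adding the contributions of the intervals proves the lemma with $k_1=k_0+1+i_0$. ∎

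**Lemma 7.** *In the window regime the following hold, uniformly in $z$.*

*(a) $G\lesssim D$, and the expected number of visits to $J_0$ before $R$ is $\lesssim1$. Moreover $H=G\ln2+O(p\delta D+\psi)$. On $E$ we have $G\asymp H\asymp D$.*

*(b) There is $L'=O(p^2)$ with the following property. Let $\chi(z)=\mathbb P_z(z_n\in J_0\text{ for some }0\le n\le L')$. If $Y$ is $G$ or $H$, and $\bar Y$ is its mean over $U$, then*
$$|Y(z)-\bar Y|\lesssim p^2+D\chi(z)+\psi(z).$$

*Proof.* (a) Truncate $R$ at an arbitrary deterministic time. Let $\tilde G$ be the mean of the truncated time. Let $V$ and $V_0$ be the expected numbers of visits to $J$ and $J_0$ before it.

Call the stretch from a visit to $J_0$ until the next exit or regeneration a sojourn. By Lemma 3(a), a sojourn contains $O(1)$ visits to $J_0$ on average. By Lemma 5(b), each exit is followed, with probability at least $\frac12$, by $D/C$ steps without a visit to $J_0$. These stretches are disjoint and contain no regeneration. Hence $G\gtrsim D$ on $E$, and
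$$V_0\lesssim1+\tilde G/D.$$
Apply Lemma 5(a) from time $n-L$, for each time $n\ge L$ that has no visit to $J_0$ in the preceding $L-1$ steps. This gives
$$V\lesssim\delta\tilde G+L(1+V_0).$$

Suppose that $n<R$ and $z_n$ is good. By Lemma 6, the event $R=n+k_1+1$ then has conditional probability $\gtrsim|B_0|\gtrsim1/D$. These events are disjoint, so the expected number of good times before $R$ is $\lesssim D$. A bad time is followed within $k_0$ steps by a visit to $J$ with probability at least $\frac12$. So the expected number of bad times before the truncated time is $\lesssim p(V+1)$. Altogether,
$$\tilde G\lesssim D+p\delta\tilde G+p^3(1+\tilde G/D).$$
Removing the truncation gives $G\lesssim D$, $V_0\lesssim1$ and $V\lesssim\delta D$. The formula for $H$ follows from (11), since $\mathbb E[\psi(z_{n+1})\mid z_n]\lesssim2^{-10p}/\sigma\lesssim2^{-6p}$.

(b) By Lemma 6 and splitting, a block of $k_1$ steps starting at a good point can be marked *successful* with a fixed probability $\alpha_0>0$. This can be done so that the endpoint of a successful block is uniform on $U$.

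Consider a round consisting of $L$ waiting steps followed by $p$ blocks. For $n\ge L$, Lemma 5(a) gives $\mathbb P(z_n\text{ bad},\ \tau_0\ge n)\lesssim p\delta$. So the probability that a round contains neither a success nor a visit to $J_0$ is at most
$$(1-\alpha_0)^p+Cp^2\delta\le2^{-p/C}.$$
Boundedly many rounds, of total length $L'=O(p^2)$, reduce this probability below $1/D$.

Stop at the first success, the first visit to $J_0$, or time $L'$, whichever comes first. Call this time $\tau$. Then $\tau<R$. By (11) and the spacing of visits to $J$, we have $|S_\tau|\lesssim p^2$. On success, the mean of $Y(z_\tau)$ is $\bar Y$. The complementary event has probability at most $\chi(z)+1/D$, and on it $|Y(z_\tau)|\lesssim D+\psi(z_\tau)$. Finally, $\mathbb E\psi(z_\tau)\lesssim\psi(z)+L'2^{-6p}$. The strong Markov property gives (b). ∎

## IV. Noise-induced chaos

We now compare two amplitudes $\sigma<\sigma'$ in the window regime. Primes denote quantities at $\sigma'$. Put $h=1-\sigma/\sigma'$. A noise variable at amplitude $\sigma'$ has the law at amplitude $\sigma$ with probability $1-h$. With probability $h$ it has the uniform law $Q$ on $\{\sigma<|\xi|\le\sigma'\}$.

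**Lemma 8.** *(a) On $E$, we have $|G'-G|+|H'-H|\lesssim hp^2D$.*

*(b) $F$, $\mathbb E[R\wedge\zeta]$ and $\lambda$ change by $O(hp^2)$, the last in total variation. In particular, $\Phi$ and $\kappa$ are continuous in $\sigma$.*

*(c) Suppose that $p^{-4}\le\Delta\le\Delta_0$ and $\ln(1/\kappa)\lesssim p$. Then $\lambda'-\lambda=h(\lambda_+-\lambda_-)$ with positive measures satisfying*
$$\lambda_-(E)\lesssim p^2\kappa,\qquad\liminf_{h\downarrow0}\lambda_+(E)\gtrsim\Delta^{-3/2}\kappa .$$

*Proof.* (a) Let $P$ and $P_Q$ be the one-step operators, killed at regeneration, for noise of amplitude $\sigma$ and for noise of law $Q$. The one-step equations for $H$ and $H'$ give $H'-H=P(H'-H)+h(P_Q-P)H'$. Since $H'-H$ is bounded, iteration yields
$$H'(z)-H(z)=h\,\mathbb E_z\sum_{n<R}(P_Q-P)H'(z_n). \tag{15}$$
Killing occurs only from $B_0$. So Lemma 7(b) gives
$$|(P_Q-P)H'|\lesssim p^2+D\mathbf 1_{B_0}+(P_Q+P)(D\chi'+\psi).$$
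By Lemma 7(a), the first two terms contribute $\lesssim p^2D$ to the sum in (15).

The $\psi$ term vanishes at $n=0$, because $z\in E$. For $n\ge1$ its conditional mean is $\lesssim2^{-6p}$, because $z_n$ has conditional density at most $1/(2\sigma)$ and $|g'|\ge1$ near $g^{-1}(0)$.

It remains to show that $\mathbb E_z\sum_{n<R}(P_Q+P)\chi'(z_n)\lesssim p^2$. The times $n<L$, and those with a visit to $J_0$ in $(n-L,n]$, have expected number $\lesssim L$. For any other $n$, consider the chain with amplitude $\sigma$ before step $n$, either of the two laws at step $n$, and amplitude $\sigma'$ afterwards. Its noise is admissible. Suppose that its first visit to $J_0$ after time $n$ occurs at time $n+j$, with $1\le j\le L'+1$. By Lemma 5(a), applied from time $n+j-L$, this event has probability $\lesssim\mathbb P(R>n-L)/D$. Summing over $j$ and $n$ gives $\lesssim L'G/D\lesssim p^2$.

The proof for $G$ is identical.

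(b) Use the analogue of (15) for the chain stopped at $R\wedge\zeta$. By Lemma 3(a), on $M_{\rm cont}$ we have $\mathbb E_z[R\wedge\zeta]\lesssim p$ and $|\mathbb E_zS_{R\wedge\zeta}|\lesssim p+\psi(z)$. The $\psi$ terms are negligible as before. So the sum has $O(p)$ terms on average, each of size $O(p)$. For $\lambda$, couple the two chains until the first variable of law $Q$. Continuity of $\Phi$ now follows from (6) and (a).

(c) Separate the escapes at amplitude $\sigma'$ according to whether they use a variable of law $Q$. Let $h\lambda_+$ be the exit measure of those that do, and put
$$h\lambda_-(\cdot)=\mathbb E[1-(1-h)^\zeta;\ \zeta<R,\ z_\zeta\in\cdot].$$
Then $\lambda'-\lambda=h(\lambda_+-\lambda_-)$. By Lemma 3(a) and the assumption on $\kappa$,
$$\lambda_-(E)\le\mathbb E[\zeta;\zeta<R]\le Cp^2\kappa+p\,\mathbb E[N;N>Cp]\lesssim p^2\kappa .$$
Let $\mathbb E^{(n)}$ refer to the chain at amplitude $\sigma$ in which $\xi_n$ has law $Q$. Keeping only the escapes that use exactly one variable of law $Q$ gives
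$$\lambda_+(E)\ge\sum_n\mathbb E^{(n)}[(1-h)^\zeta;\ n<\zeta<R]. \tag{16}$$

For the chain at amplitude $\sigma$, let $A_n$ be the event that all of the following hold:

- $n<\zeta<R$, and a pass starts at time $n$;
- this pass and all later passes before the exit start above $\bar y$;
- $\xi_n\le-\sigma+C_1\Delta\sigma$.

By (7), the final run of an escaping orbit above $\bar y$ begins below $\frac12-\rho_1$. In each pass, $t\ge\eta w_0(1-u_0)$. So, for a large constant $C_1$, the count $(*)$ shows that at least $\Delta^{-1/2}$ of the events $A_n$ occur whenever $\zeta<R$.

On $A_n$, replace $\xi_n$ by any value in $[-\sigma',-\sigma)$. By the signs in (3), this raises all later values $y_k$ until the exit. The modified orbit therefore avoids $B_0$ from time $n$ until its exit, and it exits no later than the original one. The original range of $\xi_n$ has probability $C_1\Delta/2$, whereas the new range has $Q$-probability $\frac12$. Hence the $n$th term of (16) is at least
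$$(C_1\Delta)^{-1}\,\mathbb E[(1-h)^\zeta;A_n].$$
Sum over $n$ and let $h\downarrow0$. ∎

**Proof of Theorem 1.** We consider the three ranges of noise in turn.

*Small noise, $\eta\le\eta_0/2$.* The interval $|y|\le\bar y$ is invariant under passes. By (3), every pass contracts it uniformly. Together with its images it carries $\mu$, so $\Lambda<0$.

*Large noise, $\eta\ge K^2/4$.* Kac's formula and Lemma 5(c) give $\mu(J_0)\lesssim1/D$. Stationarity and Lemma 5(a) then give $\mu(J)\lesssim\delta+L/D\lesssim\delta$. By (11),
$$\Lambda\ge\ln2-C\Big(s+p\,\mu(J)+\int\psi\,d\mu\Big)=\ln2-O(p\delta)>0 .$$

*Window regime.* Here $\Lambda$ has the sign of $\Phi$. By (6) and Lemmas 3(b) and 7(a),
$$\Phi=-\gamma+O(1/D)+\kappa\tilde H,\qquad\tilde H\asymp D. \tag{17}$$
Put
$$\Delta_*=\frac{\pi^2(\log_2p)^4}{4p^2},\qquad\text{so that}\qquad\mathcal A(\Delta_*)\sim p\ln4\sim\ln D.$$
Fix $\vartheta>0$. By Lemma 3(c), $\kappa D\to0$ uniformly for $\Delta\le(1-\vartheta)\Delta_*$, and $\kappa D\to\infty$ uniformly for $\Delta\ge(1+\vartheta)\Delta_*$. So $\Phi$ is negative in the first range and positive in the second. By continuity it has a zero, and every zero satisfies $\Delta\sim\Delta_*$. With (4), this is the stated location.

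It remains to prove uniqueness on $\Delta_*/2\le\Delta\le2\Delta_*$, where Lemma 8(c) applies. From (6),
$$\Phi'-\Phi=(F'-F)+\int(H'-H)\,d\lambda+h\int H'\,d(\lambda_+-\lambda_-).$$
Since $H'\asymp D$ on $E$, Lemma 8 gives
$$\liminf_{h\downarrow0}\frac{\Phi'-\Phi}{h}\ge\kappa D\,\big(C^{-1}\Delta^{-3/2}-Cp^2\big)-Cp^2. \tag{18}$$
Here $\Delta^{-3/2}\asymp p^3(\ln p)^{-6}$, which is much larger than $p^2$.

Let $\gamma_0>0$ be a uniform lower bound for $\gamma$ on this range. Wherever $\Phi>-\gamma_0/2$, Eq. (17) forces $\kappa D\gtrsim1$. The right side of (18) is then $\gtrsim p^3(\ln p)^{-6}$. A continuous function with positive lower right derivative is strictly increasing. So once $\Phi$ exceeds $-\gamma_0/2$, it increases strictly throughout the rest of the range. It therefore has exactly one zero.

Near this zero, $\kappa D\asymp1$ and $\mathbb ER=\mathbb E[R\wedge\zeta]+\kappa\tau_{\rm exp}\asymp p$. Dividing $\Phi$ by $\mathbb ER$ gives the transversality bound. ∎

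**Proof of Theorem 2.** Since $\tau_{\rm exp}=\kappa^{-1}\int G\,d\lambda$ and $\tau_{\rm exp}\Lambda_{\rm exp}=\kappa^{-1}\int H\,d\lambda$, the first two estimates follow from Lemma 7(a). For $d\in[p^{-3},p^{-1}]$, Lemma 3 gives $p\kappa\to0$, $-F\asymp1$ and $\mathbb E[R\wedge\zeta]\asymp p$. This proves the estimate for $\Lambda_{\rm cont}$. It also gives $\ln\tau_{\rm cont}\sim\mathcal A(\Delta)$, which by (4) is the stated formula.

Now let $|\varepsilon/\varepsilon_L-1|\le p^{-5/2}$, so that $\Delta\sim\Delta_*$. By Lemma 8(b), $F$ and $\mathbb E[R\wedge\zeta]$ vary by $O(p^{-1/2})$. Hence $\Lambda_{\rm cont}$ varies by a factor $1+o(1)$. The same holds for $\Lambda_{\rm exp}=\ln2+o(1)$.

By Lemma 5(b), $\chi=o(1)$ on $E$. Lemma 7(b) then gives $\tau_{\rm exp}=(1+o(1))G(z)$ for any fixed $z\in E$. By Lemma 8(a), $G(z)$ varies by $O(p^{-1/2}D)$, so $\tau_{\rm exp}$ also varies by a factor $1+o(1)$.

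Finally, by Lemma 8(c), $\ln\kappa$ increases in $\ln\varepsilon$ at a rate $\gtrsim p^3(\ln p)^{-6}$. By Lemma 8(b), $\ln\mathbb E[R\wedge\zeta]$ has Lipschitz constant $O(p)$. This proves the claim about $\tau_{\rm cont}$. ∎

## V. Conclusion and outlook

In the windows (1), the Lyapunov exponent has a single zero, and phase II has an explicit asymptotic width. The transition occurs when the probability of escape per regeneration cycle reaches order $4^{-p}$. A single excursion, of mean length comparable to $4^p$, then compensates for the contraction accumulated between escapes. The transition is unique because the escape probability responds to the noise amplitude at a rate at least of order $p^3(\ln p)^{-6}$, whereas all competing effects are $O(p^2)$. This confirms the mechanism of Ref. [4] for these windows, with regenerative averages in place of quasi-stationary ones.

Several cases are not covered. Our estimates are asymptotic and give no explicit smallest period, so uniqueness at $a=3.83$ does not follow from them. For $b<-\frac18$, the random periodic attractor is expected to disappear through a boundary crisis instead of a saddle-node bifurcation, which should change the width of phase II. We expect windows accumulating at other Misiurewicz parameters to obey a law of the same form, with different constants. Proving this would require a substitute for the exact coordinates behind Eq. (10).
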